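\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{Definition*}{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand\dfn{\textbf}
\newcommand\kk{\Bbbk}
\newcommand\zz{\mathbf{z}}
\newcommand\BB{\mathcal{B}}
\newcommand\XX{\mathcal{X}}
\newcommand\YY{\mathcal{Y}}
\newcommand\Ess{\mathcal{E}\mathit{ss}}
\newcommand\NW{\mathit{NW}}
\newcommand\SE{\mathit{SE}}
\newcommand\BPD{\mathit{BPD}}
\newcommand\Pipes{\mathit{Pipes}}
\newcommand\ol{\overline}
\newcommand\minus{\smallsetminus}
\newcommand\sm[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\DeclareMathOperator\init{\mathsf{in}}
\DeclareMathOperator\rank{rank}
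\DeclareMathOperator\Lim{lim}

\begin{document}

\title{Reduced diagonal degenerations\\ of matrix Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By [Knutson--Miller--Yong 2009], every diagonal term order degenerates a
vexillary matrix Schubert variety to a reduced union of coordinate
subspaces. We determine \emph{all} matrix Schubert varieties with this
property. They belong to the \emph{tame} permutations, which are defined
by two explicit conditions on the dots and the essential set, or
equivalently by avoiding certain patterns of length at most~$10$. We show
that a diagonal degeneration is reduced as soon as it is generically
reduced, that is, as soon as no two bumpless pipe dreams for the
permutation have the same blank tiles.

The initial complex of a tame permutation depends on neither the diagonal
term order nor the field. It is constructible, and marked bumpless pipe
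dreams count the homology of its links. This extends the indexing of
interior faces by flagged set-valued tableaux in the vexillary case.
\end{abstract}

\maketitle
{\small\tableofcontents}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and statement of results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

When a Gr\"obner degeneration of a variety is reduced, the limit is
described completely by a simplicial complex, and the Hilbert series of the
variety can be read from the faces. For matrix Schubert varieties,
antidiagonal term orders always have reduced limits \cite{KM}. Diagonal
term orders, which are the ones that lead to Young tableaux, sometimes do
and sometimes do not. Knutson, Miller, and Yong \cite{KMY} used geometric
vertex decompositions to prove reducedness for vexillary permutations, and
they identified the complexes that result.

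The goal of this paper is to find the exact range in which the diagonal
limit is reduced, and to describe the initial complexes throughout that
range. This section reviews what was known and states the two main theorems.

\subsection{Diagonal degenerations}\label{sub:known}

Fix a field $\kk$, and let $M_n$ be the space of $n\times n$ matrices, with
coordinate ring $\kk[\zz]=\kk[z_{ij}]$. Write $Z_{i\times j}$ for the
northwest $i\times j$ submatrix of~$Z$. A permutation $\pi\in S_n$ has
\dfn{dots} in the cells $(i,\pi(i))$ of the $n\times n$ grid, and
$r^\pi_{ij}$ is the number of dots weakly northwest of $(i,j)$. The minors
of size $1+r^\pi_{ij}$ in $\zz_{i\times j}$, for all $i$ and $j$, generate
the prime ideal $I_\pi$ of the \dfn{matrix Schubert variety} $\ol X_\pi$
\cite{Fulton}. The cells of the \dfn{diagram}
\[
  D(\pi)=\{(i,j)\mid \pi(i)>j \text{ and } \pi^{-1}(j)>i\}
\]
are called \dfn{boxes}, and their number is the length $\ell(\pi)$. A box
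$(i,j)$ is \dfn{essential} if neither $(i+1,j)$ nor $(i,j+1)$ is a box. The
minors coming from the set $\Ess(\pi)$ of essential boxes, the
\dfn{essential minors}, already generate $I_\pi$. A \dfn{diagonal} is a
sequence of cells, each strictly northwest of the next. A term order is
\dfn{diagonal} if it selects the diagonal term from every minor.

A permutation is \dfn{vexillary} if it avoids $2143$, or equivalently if no
two of its essential boxes form a diagonal \cite{Fulton}. The main theorem
of \cite{KMY} says that the essential minors are a diagonal Gr\"obner basis
exactly for these permutations. In particular, the initial ideal
$\init I_\pi$ is then squarefree. Hamaker, Pechenik, and Weigandt
\cite{HPW} found more squarefree cases by modifying the essential minors.
Klein \cite{Klein} proved their conjecture that the modified minors are a
diagonal Gr\"obner basis if and only if $\pi$ avoids
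\begin{equation}\label{eq:eight}
  13254,\ 21543,\ 214635,\ 215364,\ 215634,\ 241635,\ 315264,\ 4261735.
\end{equation}

For general $\pi$ the limit need not be reduced, and its components are
described by the \dfn{bumpless pipe dreams} of \cite{LLS}. These are
tilings of the grid that form $n$ pipes running from the south border to
the east border. The six tiles are the blank, the horizontal and vertical
segments, the crossing, the elbow joining south to east, and the
\dfn{upward elbow} joining west to north. The permutation of such a tiling
sends $i$ to the starting column of the pipe that ends in row~$i$, where
two pipes that have crossed once are regarded as bouncing at any later
crossing. Let $\Pipes(\pi)$ be the set of tilings with permutation~$\pi$,
and $\BPD(\pi)$ the subset in which no two pipes cross twice. Write
$D(\BB)$ and $U(\BB)$ for the sets of blank tiles and upward elbows
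of~$\BB$.

Klein and Weigandt \cite[Main Theorem]{KW} gave diagonal term orders for
which the components of the limit are the subspaces
$\{z_{ij}=0\text{ for }(i,j)\in D(\BB)\}$ with $\BB\in\BPD(\pi)$, the
multiplicity of each being the number of $\BB$ that produce it. Distinct
blank sets are therefore necessary for reducedness. This says nothing about
embedded components, and it leaves open which permutations have distinct
blank sets. The expectation that pattern avoidance answers the latter
question goes back to \cite{Heck,HPW}.

\subsection{Tame permutations}

Each cell $s$ determines two \dfn{quadrants}: the set $\NW(s)=\NW_\pi(s)$
of dots weakly northwest of~$s$, and the set $\SE(s)=\SE_\pi(s)$ of dots
strictly southeast of~$s$. The \dfn{defect} of a set of dots is the least
number of them that must be erased to leave a diagonal. Thus $\pi$ is
vexillary if and only if there is no cell at which both quadrants have
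positive defect.

\begin{Definition*}
A permutation is \dfn{tame} if the following two conditions hold.
\begin{enumerate}
\item[(T1)] No three essential boxes form a diagonal.
\item[(T2)] If both quadrants at a cell $s$ have defect at least~$2$, then
  $\SE(s)$ has defect exactly~$2$, and only one essential box lies strictly
  northwest of~$s$.
\end{enumerate}
\end{Definition*}

Tameness is equivalent to avoiding a set of patterns of length at most~$10$
(Proposition~\ref{p:patterns}).

\begin{Example}
Every permutation in $S_5$ is tame, and the only exceptions in $S_6$ are
$214365$, which violates (T1), and $321654$, which violates (T2). All eight
permutations in \eqref{eq:eight} are tame.
\end{Example}

\begin{Example}\label{ex:sum}
Let $\pi$ be block diagonal, with a vexillary permutation of shape
$\lambda$ in the northwest and one of shape $\mu$ in the southeast. (The
shape lists the row lengths of the diagram in decreasing order.) Then $\pi$
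is tame if and only if $\lambda$ or $\mu$ fits in one row or one column, or
else $\lambda$ is a rectangle and $\mu\not\supseteq(3,2,1)$. This resembles
Stembridge's list of multiplicity-free products $s_\lambda s_\mu$
\cite{Stembridge}, but it is not symmetric in $\lambda$ and~$\mu$: the
permutation $3412765$ is tame, while $3216745$ is not. The permutation
$3\,4\,1\,2\,8\,9\,10\,5\,6\,7$ is not tame although all of its proper
patterns are, so the bound $10$ is attained.
\end{Example}

\subsection{Gr\"obner bases}

Our first theorem combines Corollary~\ref{c:orders},
Theorem~\ref{t:squarefree}, and Theorem~\ref{t:sharp}.

\begin{Theorem*}
Over any field, the following are equivalent for $\pi\in S_n$.
\begin{enumerate}[\rm(a)]
\item $\pi$ is tame.
\item $\init I_\pi$ is squarefree for every diagonal term order.
\item $\init I_\pi$ defines a generically reduced scheme for some diagonal
  term order.
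\item Distinct elements of $\BPD(\pi)$ have distinct sets of blank tiles.
\end{enumerate}
When these hold, every diagonal term order gives
\[
  \init I_\pi=\bigcap_{\BB\in\BPD(\pi)}
  \langle z_{ij}\mid (i,j)\in D(\BB)\rangle .
\]
\end{Theorem*}

\begin{Example}
Let $\pi=13254$, and write $\Delta_S$ for the principal minor on the rows
and columns~$S$. Then $I_\pi=\langle\Delta_{12},\Delta_{1234}\rangle$ has
the diagonal Gr\"obner basis
\[
  \Delta_{12},\qquad \Delta_{12}\Delta_{34}-\Delta_{1234},\qquad
  \Delta_{12}\Delta_{234}-z_{22}\Delta_{1234}.
\]
The initial terms are $z_{11}z_{22}$, $z_{11}z_{23}z_{32}z_{44}$, and
$z_{12}z_{21}z_{23}z_{32}z_{44}$. They cut out eight subspaces, one for
each element of $\BPD(\pi)$. The last of them uses row~$2$ twice, so it is
not a term of any minor.
\end{Example}

The proof begins, as in \cite{KMY}, with a geometric vertex decomposition
at a southeast corner of the diagram. Outside the vexillary case the cone
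part is a union of several matrix Schubert varieties. Even if each has a
reduced limit, their union may not, because two of them can meet more in
the limit than they did before. We show that this does not happen when the
rank conditions defining their intersection can be divided, in a suitable
way, into a northeast group and a southwest group
(Proposition~\ref{p:meet}). Tameness provides such a division
(Proposition~\ref{p:separate}), and it passes to the pieces of the
decomposition (Proposition~\ref{p:hereditary}). For the converse, we trace
every failure of tameness to one of six Littlewood--Richardson coefficients
equal to~$2$.

\subsection{Bumpless pipe dream complexes}

Let $\Gamma_\pi$ be the simplicial complex whose facets are the
complements, in the $n\times n$ grid, of the sets $D(\BB)$ for
$\BB\in\BPD(\pi)$. For tame $\pi$, its Stanley--Reisner ideal is
$\init I_\pi$. A \dfn{marked} bumpless pipe dream for $\pi$ is a pair
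$(\BB,M)$ with $\BB\in\Pipes(\pi)$ and $M\subseteq U(\BB)$
\cite{Weigandt}; call $D(\BB)\cup M$ its \dfn{support}. The next statement
is part of Theorem~\ref{t:complex}.

\begin{Theorem*}
If $\pi$ is tame, then $\Gamma_\pi$ is constructible. For each face~$F$,
the rank of the top reduced homology of the link of $F$ equals the number
of marked bumpless pipe dreams for $\pi$ whose support is the complement
of~$F$.
\end{Theorem*}

For vexillary $\pi$ the complex is a ball or sphere, so this rank is $1$ on
interior faces and $0$ on the others. Marked bumpless pipe dreams are then
in bijection with flagged set-valued tableaux \cite{Weigandt}, and the
theorem reduces to the description of interior faces in \cite{KMY}.

Two features of the vexillary case are not extended here. We determine the
initial terms of a Gr\"obner basis for each tame~$\pi$, but we have no
closed formula for its elements. We also do not know whether $\Gamma_\pi$
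is vertex-decomposable, or shellable, for every tame~$\pi$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Limits of rank loci}\label{sec:limits}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Initial ideals commute with field extension, so from now on $\kk$ is
algebraically closed. For a closed cone $X\subseteq M_n$ and a term
order~$\prec$, let $\Lim_\prec X$ be the zero \emph{set} of
$\init_\prec I(X)$. Any homogeneous ideal with zero set $X$ gives the same
answer, and $\Lim_\prec$ commutes with finite unions.

For a rational weight $\omega=(\omega_{ij})$, define $\Lim_\omega X$ in the
same way, using the forms of highest weight. When $\omega$ is integral,
this is the fiber at $t=0$ in the closure of the family $t^\omega X$, where
$(t^\omega x)_{ij}=t^{\omega_{ij}}x_{ij}$. We use two standard
consequences. If $X$ is irreducible, then every component of
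$\Lim_\omega X$ has dimension $\dim X$. And if $K$ is an algebraic closure
of $\kk((t))$, then every point of $\Lim_\omega X$ is the value at $t=0$ of
$t^\omega x$ for some $x\in X(K)$, which we call a \dfn{lift} of the point.
Normalize the absolute value on $K$ by $|t|=1/e$.

\subsection{Changing the term order}

Call a closed subset of $M_n$ \dfn{stable} if it is preserved by
$Z\mapsto LZU$ for all invertible lower triangular $L$ and upper
triangular~$U$. Any locus defined by upper bounds on the ranks of northwest
submatrices is stable. The following auxiliary fact lets us choose the
diagonal order to suit each argument.

\begin{Proposition}\label{p:independent}
If $X$ is stable, then $\Lim X:=\Lim_\prec X$ is the same for all diagonal
term orders~$\prec$.
\end{Proposition}

Call $\omega$ \dfn{diagonal} if
$\omega_{ij}+\omega_{i'j'}>\omega_{ij'}+\omega_{i'j}$ whenever $i<i'$ and
$j<j'$. The proposition rests on the next lemma. The pairs $(x,y)$ in its
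proof belong to Knutson's lower-upper scheme \cite{Knutson}, and the
partial row sums are the fluxes of \cite{KZJ}.

\begin{Lemma}\label{l:support}
If $X$ is stable and $\omega$ is diagonal and integral, then every point of
$\Lim_\omega X$ has at most $\dim X$ nonzero entries.
\end{Lemma}

\begin{proof}
Let $F$ be the set of nonzero positions of the point, let $x$ be a lift,
and set $W_{ij}=e^{\omega_{ij}}$. Then $|x_{ij}|\le W_{ij}$, with equality
on~$F$. The space $T$ of matrices $Lx+xU$, with $L$ lower and $U$ upper
triangular, is tangent to the orbit of~$x$, so $\dim T\le\dim X$. It
suffices to show that $T$ projects onto $K^F$. In other words, we must show
that no nonzero matrix $y$ orthogonal to $T$ under the entrywise pairing is
supported on~$F$.

Orthogonality to $T$ means that $xy^{\mathsf T}$ is strictly lower
triangular and $y^{\mathsf T}x$ is strictly upper triangular. Scale $y$ so
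that $\max|y_{ij}|W_{ij}=1$. Fix~$q$, and let
$N=x_{n\times q}\,y_{n\times q}^{\mathsf T}$. This matrix is nilpotent,
since $y_{n\times q}^{\mathsf T}x_{n\times q}$ is. Multiply the rows of $x$
by powers of $t$ and those of $y$ by the inverse powers, adjusting $W$ to
match, so that $W_{iq}=1$ for all~$i$. This conjugates $N$ without changing
its diagonal. As $\omega$ is diagonal,
\[
  |x_{ij}y_{i'j}|\le \frac{W_{ij}}{W_{i'j}}\quad
  \begin{cases}
  \le 1 &\text{if } i\ge i' \text{ and } j\le q,\\
  <1 &\text{if } i<i' \text{ and } j>q.
  \end{cases}
\]
For $i<i'$ we have $N_{ii'}=-\sum_{j>q}x_{ij}y_{i'j}$. Hence $N$ has
entries in the valuation ring, and its reduction is lower triangular. The
reduction is also nilpotent, so its diagonal vanishes:
$|\sum_{j\le q}x_{ij}y_{ij}|<1$ for all~$i$. Since $q$ was arbitrary,
$|x_{ij}y_{ij}|<1$ for all $i$ and~$j$. The maximum of $|y_{ij}|W_{ij}$ is
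therefore attained outside~$F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:independent}]
We may take $X$ irreducible. By Lemma~\ref{l:support}, $\Lim_\omega X$ is a
union of coordinate subspaces for every rational diagonal~$\omega$, so it
is unchanged by further degeneration. The initial ideals of $I(X)$ for two
diagonal term orders are given by two integral diagonal weights, and the
segment joining these consists of diagonal weights. The Gr\"obner fan cuts
the segment, at finitely many rational points, into open intervals on which
the initial ideal is constant. On each interval this ideal is a further
degeneration of the ideal at either endpoint
\cite[Proposition~1.13]{Sturmfels}. Hence $\Lim_\omega X$ is constant along
the segment.
\end{proof}

\begin{Corollary}\label{c:orders}
Let $\pi$ be any permutation.
\begin{enumerate}[\rm(a)]
\item For every diagonal term order, the radical of $\init I_\pi$ is the
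  Stanley--Reisner ideal of~$\Gamma_\pi$.
\item If $\init I_\pi$ is squarefree for one diagonal term order, then it
  is the same for all of them.
\item If $\init I_\pi$ is generically reduced for some diagonal term order,
  then the elements of $\BPD(\pi)$ have distinct blank sets.
\end{enumerate}
\end{Corollary}

\begin{proof}
Part (a) follows from Proposition~\ref{p:independent} and the theorem of
\cite{KW} quoted in Section~\ref{sub:known}. In~(b), each diagonal initial
ideal is contained in the squarefree one by~(a), and it has the same
Hilbert series. In~(c), the number of facets of $\Gamma_\pi$ equals the
degree of $\ol X_\pi$, which is $|\BPD(\pi)|$.
\end{proof}

\subsection{Intersections and unions}

Limits seldom commute with intersections. For instance, the limits of the
hypersurfaces $z_{11}=0$ and $z_{11}z_{22}=z_{12}z_{21}$ share a component.
The situation is better when the two sets of rank conditions lie on
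opposite sides of a cell.

\begin{Proposition}\label{p:meet}
Fix a cell $s=(k,l)$. Let $X'$ be defined by upper bounds on
$\rank Z_{i\times j}$ at cells $(i,j)$ weakly northeast of~$s$, and let
$X''$ be defined by such bounds at cells weakly southwest of~$s$. Then
$\Lim(X'\cap X'')=\Lim X'\cap\Lim X''$.
\end{Proposition}

\begin{proof}
Write $Z=\sm{Z_1&Z_2\\Z_3&Z_4}$ with $Z_1=Z_{k\times l}$, and call the
variables outside of $Z_1$ \emph{outer}. Choose a lexicographic order in
which the variables increase to the south and to the east, and the outer
variables exceed all others. This order is diagonal, and by
Proposition~\ref{p:independent} we may use it to compute the three limits.
Choose an integral weight $\eta$, zero on $Z_1$, that has the same effect
on the ideals of $X'$, $X''$, and $X'\cap X''$ as the lexicographic order
on the outer variables alone. For each of these sets,
$\Lim=\Lim\circ\Lim_\eta$.

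\emph{Step 1: $\Lim_\eta(X'\cap X'')=\Lim_\eta X'\cap\Lim_\eta X''$.}
The containment $\subseteq$ is clear. Let $\xi$ lie in the right side, with
lifts $x'\in X'(K)$ and $x''\in X''(K)$. The blocks $x'_1$ and $x''_1$ both
specialize to $\xi_1$. Pick an $l\times k$ matrix $g$ over $\kk$ with
$\xi_1g\xi_1=\xi_1$, and set
\[
  x=\begin{bmatrix}x'_1\,g\,x''_1&x'_2\\ x''_3&x'_4\end{bmatrix}.
\]
Then $t^\eta x$ specializes to~$\xi$. For $(i,j)$ weakly northeast of~$s$,
the columns of $x_{i\times j}$ are linear combinations of those of
$x'_{i\times j}$, so $x\in X'(K)$. The same argument with rows gives
$x\in X''(K)$.

\emph{Step 2: the form of these limits.}
The $\eta$-initial ideal of $X'$ is $\bigoplus_\beta J_\beta\zz^\beta$,
where $\zz^\beta$ runs over the monomials in the outer variables and
$J_\beta\subseteq\kk[Z_1]$ is the corresponding ideal of leading
coefficients. The set $X'$ is preserved by
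$(Z_1,Z_2,Z_3,Z_4)\mapsto(LZ_1G,LZ_2,Z_3,Z_4)$ for $L\in GL_k$ lower
triangular and $G\in GL_l$. This substitution takes $\zz^\beta$ to a
nonzero multiple of itself plus smaller monomials, so each $J_\beta$ is
preserved by $Z_1\mapsto LZ_1G$. The orbits of the latter action are
classified by the ranks of the top $i$ rows, for $i=1,\dots,k$. Therefore
$\Lim_\eta X'$ is a finite union of products $Y'\times V'$, where $V'$ is a
coordinate subspace in the outer variables and
\[
  Y'=\{Z_1\mid \rank Z_{i\times l}\le a_i\text{ for } i\le k\},
  \qquad a_0=0,\quad a_i-a_{i-1}\in\{0,1\}.
\]
Likewise $\Lim_\eta X''$ is a finite union of products $Y''\times V''$,
with $Y''$ defined by conditions $\rank Z_{k\times j}\le b_j$ for $j\le l$,
where $b_0=0$ and $b_j-b_{j-1}\in\{0,1\}$. Since $\Lim$ commutes with
unions, it remains to prove that $\Lim(Y'\cap Y'')=\Lim Y'\cap\Lim Y''$.

\emph{Step 3: reduction to the vexillary case.}
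Let $i_1<i_2<\cdots$ and $j_1<j_2<\cdots$ be the places where $a$ and $b$
jump. The $k\times l$ partial permutation with dots $(i_h,j_h)$, for
$h\le\min(a_k,b_l)$, has rank function $\min(a_i,b_j)$. Its matrix Schubert
variety is thus $Y'\cap Y''$. Complete it to a permutation whose diagram
lies in the $k\times l$ rectangle \cite[Chapter~15]{MS}. The dots in the
rectangle form a diagonal, so every essential box lies in row $k$ or
column~$l$ (see Lemma~\ref{l:quadrant}(a) below). The completion is
therefore vexillary, and its essential minors form a Gr\"obner basis by
\cite{KMY}. Each of these minors vanishes on $Y'$ or on~$Y''$. This gives
$\Lim(Y'\cap Y'')\supseteq\Lim Y'\cap\Lim Y''$, and the other containment
is clear.
\end{proof}

We pass from intersections to unions by the following lemma, which is well
known in the case of two ideals.

\begin{Lemma}\label{l:glue}
If finitely many ideals $J_a$ satisfy
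$\init(J_a+J_b)=\init J_a+\init J_b$ for all $a$ and~$b$, then
$\init\bigcap J_a=\bigcap\init J_a$ and $\init\sum J_a=\sum\init J_a$.
\end{Lemma}

\begin{proof}
The claim about sums follows from Buchberger's criterion, which examines
two polynomials at a time. For intersections, let $m$ be a monomial in
$\bigcap\init J_a$. Given $f$ with initial term~$m$, let $f_a$ be its
normal form modulo~$J_a$. If the $f_a$ are not all zero, let $m'\prec m$ be
the largest monomial occurring in any of them. Whenever $m'$ lies in
neither $\init J_a$ nor $\init J_b$, it is not the initial monomial of
$f_a-f_b\in J_a+J_b$. Hence $m'$ has the same coefficient $\gamma$ in all
of the $f_a$ with $m'\notin\init J_a$. The normal forms of $f-\gamma m'$
then involve only monomials smaller than~$m'$. Starting from $f=m$ and
repeating, we reach an element of $\bigcap J_a$ with initial term~$m$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
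\section{Tame matrix Schubert varieties}\label{sec:tame}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Quadrants and patterns}

An \dfn{inversion} is a pair $(x,y)$ of dots with $x$ strictly northeast
of~$y$. It corresponds to the box in the row of $x$ and the column of~$y$.
By Dilworth's theorem, the defect of a set of dots is the largest number of
its inversions having distinct first members and distinct second members.
The inversions of $\SE(s)$ correspond to the boxes strictly southeast
of~$s$, so the defect of $\SE(s)$ is the largest number of such boxes with
no two in the same row or column.

Call $\NW(s)$ a \dfn{block} if its set of inversions is a nonempty product
$\XX\times\YY$, where the dots of $\XX$ occupy consecutive columns and the
dots of $\YY$ occupy consecutive rows. The sets $\XX$ and $\YY$ are
necessarily disjoint. Below, $[i,i')$ means $\{i,\dots,i'-1\}$.

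\begin{Lemma}\label{l:quadrant}
Let $s$ be a cell.
\begin{enumerate}[\rm(a)]
\item Some essential box lies strictly northwest of $s$ if and only if
  $\NW(s)$ has an inversion.
\item Exactly one essential box lies strictly northwest of $s$ if and only
  if $\NW(s)$ is a block.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) If $(i,j')$ and $(i',j)$ form an inversion, then the rectangle
$[i,i')\times[j,j')$ contains the box $(i,j)$, and any maximally southeast
box in this rectangle is essential. Conversely, if $(i,j)$ is essential,
then the dot $x$ in column $j+1$ is weakly north of row~$i$, and the dot
$y$ in row $i+1$ is weakly west of column~$j$. So $(x,y)$ is an inversion.

(b) Suppose $(i,j)$ is the only such box. It lies in the rectangle of every
inversion of $\NW(s)$. These inversions therefore form the product
$\XX\times\YY$, where $\XX$ consists of the dots of $\NW(s)$ in rows
$\le i$ and columns $>j$, and $\YY$ of those in rows $>i$ and columns
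$\le j$. Suppose that $x\in\XX$ lies in column $h+1$, where $h>j$, and that
the dot in column $h$ is not in~$\XX$. That dot is south of row~$i$, so
column $h$ has a box in the row of~$x$. The last box of column $h$ in rows
$\le i$ is then a second essential box, a contradiction. Hence $\XX$
occupies consecutive columns. The argument for $\YY$ is symmetric.

Conversely, suppose $\NW(s)$ is a block and $(i,j)$ is an essential box
strictly northwest of~$s$. The dots $x,y$ found in (a) lie in $\XX$ and
$\YY$, respectively. The dot in column $j$ is south of row~$i$, so it is
not strictly northeast of~$y$, and hence not in~$\XX$. Thus $j+1$ is the
first column of~$\XX$. Likewise $i+1$ is the first row of~$\YY$.
\end{proof}

Every box has an essential box weakly to its southeast. So (T1) says that
no essential box has inversions in both of its quadrants. In particular,
(T1) forbids the pattern $214365$. The last clause of (T2) says that
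$\NW(s)$ is a block. We use these reformulations freely.

\begin{Proposition}\label{p:patterns}
A permutation is tame if and only if all of its patterns of length at most
$10$ are tame.
\end{Proposition}

\begin{proof}
Let $\sigma$ be a pattern in~$\pi$, and identify its rows and columns with
the corresponding ones of~$\pi$. If $(i,j)$ is essential for~$\sigma$, and
$i'$ and $j'$ are the next row and column of~$\sigma$, then a maximally
southeast box of $\pi$ in $[i,i')\times[j,j')$ is essential for~$\pi$. This
gives an injection $\Ess(\sigma)\to\Ess(\pi)$ that preserves diagonals, and
preserves the property of lying strictly northwest of a given cell
of~$\sigma$. Defects do not decrease when dots are added. Hence a violation
of (T1) or (T2) for $\sigma$ yields one for~$\pi$.

Conversely, a violation of (T1) at the essential box $(i,j)$ survives if we
keep the dots in rows $i,i+1$ and columns $j,j+1$, along with one inversion
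in each quadrant. This takes at most $8$ dots. A violation of (T2) in which
$\SE(s)$ has defect at least $3$ takes at most $4+6$ dots. Finally, suppose
that $\NW(s)$ has defect at least $2$ and is not a block. This is witnessed
by two inversions $(x,y),(x',y')$ with $x\ne x'$ and $y\ne y'$, together
with at most one dot in an intervening row or column. Such a violation
takes at most $5+4$ dots.
\end{proof}

\subsection{Transition}\label{sub:transition}

The following construction comes from the transition formula of Lascoux and
Sch\"utzenberger \cite{LS}. A \dfn{corner} of $\pi$ is a box $c=(p,q)$ with
no other box weakly to its southeast. The \dfn{last corner} is the eastmost
box in the last nonempty row of $D(\pi)$. Given a corner, let
$\pi_\varnothing$ be obtained from $\pi$ by switching rows $p$ and
$\pi^{-1}(q)$. It has a dot at~$c$, and its diagram is $D(\pi)\minus\{c\}$.

The \dfn{pivots} of $c$ are the maximally southeast dots among those
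strictly northwest of~$c$. Let $A=\{(i_1,j_1),\dots,(i_h,j_h)\}$ be a
nonempty set of pivots, listed from northeast to southwest. Define $\pi_A$
by replacing the dots $A\cup\{c\}$ of $\pi_\varnothing$ with
\[
  (i_1,q),\ (i_2,j_1),\ \dots,\ (i_h,j_{h-1}),\ (p,j_h).
\]
Then $\ell(\pi_A)=\ell(\pi)+h-1$. The rank function of $\pi_A$ is that of
$\pi_\varnothing$, lowered by $1$ on the union of the rectangles
$[i,p)\times[j,q)$ for $(i,j)\in A$. Writing $\pi_a=\pi_{\{a\}}$, we get
\begin{equation}\label{eq:sum}
  I_{\pi_A}=\sum_{a\in A}I_{\pi_a}.
\end{equation}

Let $\mu(\pi)$ be the smallest Ferrers shape containing $D(\pi)$. Then
$\mu(\pi_A)\subseteq\mu(\pi)\minus\{c\}$ for every~$A$, and all of our
inductions are on $\mu(\pi)$. For a single pivot $a=(i,j)$, the diagrams of
$\pi$ and $\pi_a$ agree outside of $[i,p]\times[j,q]$. Inside this
rectangle they are, respectively,
\begin{equation}\label{eq:move}
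  (R\cup\{p\})\times(C\cup\{q\})\quad\text{and}\quad
  (R\cup\{i\})\times(C\cup\{j\}).
\end{equation}
Here $R$ is the set of rows strictly between $i$ and $p$ whose dots are
east of column~$q$, and $C$ is the set of columns strictly between $j$ and
$q$ whose dots are south of row~$p$.

The next result is due to Klein and Weigandt. For vexillary $\pi$ there is
at most one pivot, and part~(a) is the geometric vertex decomposition of
\cite{KMY}.

\begin{Proposition}[{\cite[Sections~3 and~4]{KW}}]\label{p:KW}
Let $c$ be any corner of~$\pi$, and let $a$ range over its pivots.
\begin{enumerate}[\rm(a)]
\item The forms of top degree in $z_c$ of the elements of $I_\pi$ generate
  the ideal $I_{\pi_\varnothing}+z_c\bigcap_a I_{\pi_a}$.
\item There is a bijection
  $\BPD(\pi_\varnothing)\sqcup\bigsqcup_a\BPD(\pi_a)\to\BPD(\pi)$. It adds
  $c$ to the blank set on $\BPD(\pi_\varnothing)$, and it preserves the
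  blank set on each $\BPD(\pi_a)$.
\end{enumerate}
\end{Proposition}

\begin{Lemma}\label{l:inside}
Suppose that $\pi$ satisfies {\rm(T1)} and that $\NW_\pi(s)$ has an
inversion. If $a\in\SE_\pi(s)$ is a pivot of a corner~$c$, then
$\SE_{\pi_a}(s)$ and $\SE_\pi(s)$ have the same defect.
\end{Lemma}

\begin{proof}
Write $a=(i,j)$ and $c=(p,q)$. A second pivot in $\SE_\pi(s)$ would produce
the pattern $214365$. So every dot of $\SE_\pi(s)$ northwest of $c$ is
weakly northwest of~$a$. Consider only the boxes strictly southeast of~$s$.
Among these, rows $i$ and $p$ of $D(\pi)$ agree west of column~$j$, and
both are empty east of column~$q$. Similarly, columns $j$ and $q$ agree
north of row~$i$, and both are empty south of row~$p$. By \eqref{eq:move},
this part of $D(\pi_a)$ is obtained from the same part of $D(\pi)$ by
switching rows $i,p$ and switching columns $j,q$.
\end{proof}

\begin{Proposition}\label{p:hereditary}
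If $\pi$ is tame and $c=(p,q)$ is its last corner, then $\pi_\varnothing$
and every $\pi_a$ are tame.
\end{Proposition}

\begin{proof}
None of these permutations has a box south of row~$p$. Hence only cells
$s=(k,l)$ with $k<p$ can have an inversion in the southeast quadrant.

At such a cell, $\pi_\varnothing$ has the same northwest quadrant as~$\pi$,
and its southeast defect is no larger. So it satisfies (T2). An essential
box of $\pi_\varnothing$ that is not essential for $\pi$ is adjacent
to~$c$, and thus has no box strictly to its southeast. So
$\pi_\varnothing$ satisfies (T1).

Now let $\sigma=\pi_a$ with $a=(i,j)$. There are three possible positions
for~$s$.
\begin{enumerate}
\item[(1)] $k<i$ or $l<j$. Then $\NW_\sigma(s)=\NW_\pi(s)$.
\item[(2)] $k\ge i$ and $j\le l<q$. Then
  $\NW_\sigma(s)=\NW_\pi(s)\minus\{a\}$. The boxes of $\sigma$ strictly
  southeast of $s$ are boxes of $\pi$ outside of row $p$ and column~$q$.
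\item[(3)] $k\ge i$ and $l\ge q$. Then $\NW_\sigma(s)$ is obtained from
  $\NW_\pi(s)$ by sliding $a$ east to $(i,q)$. Since $a$ is a pivot, this
  destroys the inversions $(x,a)$ with $x$ west of column~$q$, and it
  affects no other pair. The boxes strictly southeast of $s$ do not change.
\end{enumerate}

\emph{Condition {\rm(T2)}.} Suppose that both quadrants of $\sigma$ at $s$
have defect at least~$2$. In all three positions, $\NW_\pi(s)$ then has
defect at least~$2$.

In position (1), it is enough to show that the defect of $\SE_\sigma(s)$ is
at most that of $\SE_\pi(s)$. If $k<i$ and $l<j$, use
Lemma~\ref{l:inside}. If $k<i$ and $l\ge j$, then $\sigma$ has no box of
row $p$ strictly southeast of~$s$. By \eqref{eq:move}, moving row $i$ to
row $p$ embeds the boxes of $\sigma$ in this region into those of~$\pi$. If
$k\ge i$ and $l<j$, move column $j$ to column $q$ instead.

Position (2) is impossible, because the additional box $c$ would give
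$\SE_\pi(s)$ defect at least~$3$.

In position (3), condition (T2) for $\pi$ shows that the southeast defect
is $2$ and that $\NW_\pi(s)$ is a block, with inversions $\XX\times\YY$.
Column $q$ contains no dot of $\NW_\pi(s)$, so $\XX$ lies entirely on one
side of it. If $\XX$ were west of column~$q$, then $\NW_\pi(k,q-1)$ would
have defect at least~$2$. But $\SE_\pi(k,q-1)$ has defect at least~$3$,
since boxes east of column $q$ share no row or column with~$c$. This would
contradict (T2). So $\XX$ is east of column~$q$. Sliding $a$ then changes
no inversion, no column of~$\XX$, and no row of~$\YY$. Therefore
$\NW_\sigma(s)$ is a block.

\emph{Condition {\rm(T1)}.} Suppose that $s\in\Ess(\sigma)$, that $(x,y)$
is an inversion in $\NW_\sigma(s)$, and that $g$ is a box of $\sigma$
strictly southeast of~$s$.

In positions (1) and~(3), the box $s$ is essential for $\pi$ by
\eqref{eq:move}, and $\NW_\pi(s)$ has an inversion. Either $g$ is a box
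of~$\pi$, or $c$ is southeast of~$g$. Both cases contradict (T1) for~$\pi$.

In position (2), the box $g$ is north of row~$p$, so $k+1<p$. Since $s$ is
essential, the dot $b$ in row $k+1$ is weakly west of column~$l$. It
follows that $g$ is south of row $k+1$. Since $a$ is a pivot, $b$ is west
of~$a$. Set $s'=(k+1,l)$. The boxes $g,c$ and the inversions $(x,y),(a,b)$
show that both quadrants of $\pi$ at $s'$ have defect at least~$2$. Hence
$\NW_\pi(s')$ is a block, with $a\in\XX$ and $y,b\in\YY$. The rows of $\YY$
are consecutive, so the dot of $\pi$ in row $k$ lies in~$\YY$. But $s$ is a
box of~$\sigma$, so this dot either equals $a$ or is east of column~$l$.
This is a contradiction.
\end{proof}

\subsection{Separating two pivots}

Our next goal is to put two components of the cone part into the position
required by Proposition~\ref{p:meet}.

\begin{Proposition}\label{p:separate}
Let $a$ and $b$ be two pivots of the last corner of a tame
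permutation~$\pi$, with $a$ northeast of~$b$, and set
$\sigma=\pi_{\{a,b\}}$. There are a cell $s$ and a partition
$\Ess(\sigma)=\mathcal E'\sqcup\mathcal E''$ such that
\begin{enumerate}[\rm(a)]
\item $\mathcal E'$ is weakly northeast of~$s$, and $r^\sigma=r^{\pi_a}$ on
  $\mathcal E'$;
\item $\mathcal E''$ is weakly southwest of~$s$, and $r^\sigma=r^{\pi_b}$
  on $\mathcal E''$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Write $c=(p,q)$, $a=(i_1,j_1)$, and $b=(i_2,j_2)$. The dots $a,b,c$ of
$\pi_\varnothing$ are replaced in $\sigma$ by $(i_1,q)$, $m=(i_2,j_1)$, and
$(p,j_2)$. Set
\[
  E_a=[i_1,i_2)\times[j_1,q)\quad\text{and}\quad
  E_b=[i_2,p)\times[j_2,j_1).
\]
Then $r^\sigma=r^{\pi_a}$ outside of $E_b$, and $r^\sigma=r^{\pi_b}$
outside of~$E_a$. It suffices to find $s$ such that
\begin{enumerate}
\item[(i)] $\NW_\sigma(s)$ has no inversion;
\item[(ii)] no box of $\sigma$ is strictly southeast of~$s$; and
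\item[(iii)] the essential boxes of $\sigma$ in $E_a$ are weakly northeast
  of~$s$, and those in $E_b$ are weakly southwest of~$s$.
\end{enumerate}
Indeed, (i) and (ii) imply that every essential box is weakly northeast or
weakly southwest of~$s$. By (iii), we may then let $\mathcal E'$ consist of
those that are weakly northeast of $s$ and not in~$E_b$.

Let $k_0$ be the last row in $[i_1,i_2)$ whose dot in $\sigma$ is east of
column~$j_1$. Let $l_0$ be the last column in $[j_2,j_1)$ whose dot in
$\sigma$ is south of row~$i_2$. The boxes of $\sigma$ in $E_a$ lie in rows
$\le k_0$, and those in $E_b$ lie in columns $\le l_0$. Note also that
$\SE_\sigma(m)=\SE_{\pi_\varnothing}(m)\minus\{c\}$. So any box of $\sigma$
strictly southeast of $m$ is a box of $\pi$ that is north of row $p$ and
not in column~$q$.

\emph{Case 1: no box of $\sigma$ is strictly southeast of~$m$.}
The diagrams of $\sigma$ and $\pi$ agree in the rectangle
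$E=[i_1,i_2)\times[j_2,j_1)$, and they contain $(k_0,l_0)$. Among the boxes
in $E$ weakly southeast of $(k_0,l_0)$, let $s$ be maximally southeast.
Then (iii) holds. The box $s$ is essential for~$\pi$, and $c$ is strictly
southeast of it. As $\NW_\sigma(s)=\NW_\pi(s)$, condition (T1) gives~(i).
By the choice of $k_0$ and~$l_0$, any box of $\sigma$ strictly southeast of
$(k_0,l_0)$ lies either in $E$ or strictly southeast of~$m$. This
gives~(ii).

\emph{Case 2: some box of $\sigma$ is strictly southeast of~$m$.}
Let $k\in[i_2,p)$ be maximal such that the dots in rows $i_2+1,\dots,k$ are
all east of column~$q$, and take $s=(k,l_0)$. The rectangle $E_a$ is
northeast of~$s$. A box of $\sigma$ in $E_b$ north of row $k$ has another
box directly below it, so it is not essential. Hence (iii) holds.

Suppose that a box $g$ of $\sigma$ is strictly southeast of~$s$. By the
choice of~$l_0$, it is strictly southeast of~$m$, and so $k+1<p$. The dot
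$b'$ in row $k+1$ is then west of column~$q$. It is west of $b$ because $b$
is a pivot, and so $g$ is south of row $k+1$. The boxes $g$ and $c$ show
that $\SE_\pi(k+1,j_1)$ has defect at least~$2$. But $\NW_\pi(k+1,j_1)$ has
the inversions $(a,b)$ and $(b,b')$, so it has defect at least $2$ and is
not a block. This contradiction to (T2) proves~(ii).

Finally, suppose that $\NW_\sigma(s)$ has an inversion $(x,y)$. By the
choice of~$k$, both dots belong to $\NW_\pi(m)\minus\{a,b\}$. Thus
$\NW_\pi(m)$ has defect at least~$2$, and so does $\SE_\pi(m)$ by the
hypothesis of Case~2. Therefore $\NW_\pi(m)$ is a block, with $x,a\in\XX$
and $b\in\YY$. Column $l_0$ lies weakly between the columns of $x$ and~$a$,
so its dot in $\pi$ belongs to~$\XX$. But that dot either equals $b$ or is
south of row~$i_2$. This contradiction proves~(i).
\end{proof}

\subsection{Squarefree initial ideals}

\begin{Theorem}\label{t:squarefree}
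If $\pi$ is tame, then $\init I_\pi$ is the Stanley--Reisner ideal of
$\Gamma_\pi$ for every diagonal term order. Moreover, for every nonempty
set $A$ of pivots of the last corner,
\begin{equation}\label{eq:initsum}
  \init I_{\pi_A}=\sum_{a\in A}\init I_{\pi_a}.
\end{equation}
\end{Theorem}

\begin{proof}
There is nothing to prove for the identity, so let $c$ be the last corner.
By Proposition~\ref{p:hereditary} and induction, the diagonal initial
ideals of $I_{\pi_\varnothing}$ and of all $I_{\pi_a}$ are squarefree.

Take two pivots $a$ and~$b$, with $\sigma$, $\mathcal E'$, and
$\mathcal E''$ as in Proposition~\ref{p:separate}. Let $X'$ and $X''$ be
defined by the rank conditions of $\sigma$ on $\mathcal E'$ and on
$\mathcal E''$. Then $X'\supseteq\ol X_{\pi_a}$ and
$X''\supseteq\ol X_{\pi_b}$, while $X'\cap X''=\ol X_\sigma$.
Proposition~\ref{p:meet} yields
\[
  \Lim\ol X_{\pi_a}\cap\Lim\ol X_{\pi_b}
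  \subseteq\Lim X'\cap\Lim X''=\Lim\ol X_\sigma .
\]
By \eqref{eq:sum}, this says that $\init(I_{\pi_a}+I_{\pi_b})$ lies in the
radical of $\init I_{\pi_a}+\init I_{\pi_b}$. The latter ideal is
squarefree, so the two are equal. Lemma~\ref{l:glue} now gives
\eqref{eq:initsum}, and also
$\init\bigcap_aI_{\pi_a}=\bigcap_a\init I_{\pi_a}$.

Use the lexicographic order in which the variables increase along each row,
with each row larger than the one before. It is diagonal, and $z_c$ is the
largest variable appearing in the essential minors of~$\pi$. The ideals
$I_{\pi_\varnothing}\subseteq\bigcap_aI_{\pi_a}$ have generators not
involving~$z_c$. Hence Proposition~\ref{p:KW}(a) implies that
\begin{equation}\label{eq:recursion}
  \init I_\pi=\init I_{\pi_\varnothing}+z_c\bigcap_a\init I_{\pi_a}.
\end{equation}
This ideal is squarefree. Parts (a) and (b) of Corollary~\ref{c:orders}
complete the proof.
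\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The tameness hypothesis is sharp}\label{sec:sharp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By Corollary~\ref{c:orders}(c), the following result shows that a
permutation that is not tame has a multiple component in every diagonal
degeneration.

\begin{Theorem}\label{t:sharp}
If the elements of $\BPD(\pi)$ have distinct blank sets, then $\pi$ is
tame.
\end{Theorem}

We write sets of cells as $0$--$1$ matrices. Say that $D$ \dfn{contains}
$D'$ if some submatrix of $D$ equals $D'$ or its transpose, up to permuting
rows and columns. The proof of the theorem rests on six forbidden
submatrices.

\begin{Proposition}\label{p:six}
If the elements of $\BPD(\pi)$ have distinct blank sets, then $D(\pi)$
contains none of
\begin{gather*}
D_1=\sm{1&0&0\\0&1&0\\0&0&1},\qquad
D_2=\sm{1&1&0&0\\0&1&1&0\\0&0&1&1},\qquad
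D_3=\sm{1&1&0&0\\1&1&1&0\\0&1&1&1\\0&0&1&1},\\
D_4=\sm{1&1&0&0\\1&0&0&0\\0&0&1&1\\0&0&1&0},\qquad
D_5=\sm{1&1&0&0&0\\1&1&1&0&0\\0&0&1&1&0\\0&0&1&1&1},\qquad
D_6=\sm{1&1&0&0&0\\1&1&0&0&0\\0&0&1&1&1\\0&0&1&1&0\\0&0&1&0&0}.
\end{gather*}
\end{Proposition}

\begin{proof}
Any finite set $D$ of cells has a Specht module over~$\mathbb C$. Its
Frobenius characteristic $s_D$ is unchanged by permuting rows or columns,
and it is the skew Schur function when $D$ is a skew shape. Transposing $D$
conjugates the partitions in the Schur expansion of~$s_D$. By work of
Kra\'skiewicz and of Reiner and Shimozono, $s_{D(\pi)}$ is the Stanley
symmetric function of~$\pi$; see \cite[Section~2]{BP}. Its Schur
coefficients count the elements of $\BPD(\pi)$ whose blank tiles form a
given Ferrers shape in the northwest corner \cite[Section~5]{LLS}. So
$s_{D(\pi)}$ is multiplicity-free.

Next, multiplicities persist when rows or columns are added. This is the
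principle behind the pattern theorem of Billey and Pawlowski \cite{BP}; we
include a short argument. For large~$N$, the function $s_D$ is the
character of the $GL_N$-module spanned by the products
$\prod_j\det(t_{ih})_{i\in C_j,\,h\in H_j}$ of minors in indeterminates
$t_{ih}$. Here $C_j$ is the set of rows meeting column $j$ of~$D$, and
$H_j\subseteq\{1,\dots,N\}$ is any set of the same size \cite{Magyar}. If a
column $C$ is added, multiplication by $\det(t_{ih})_{i\in C,\,h\le|C|}$
embeds the highest weight vectors of weight $\lambda$ into those of weight
$\lambda+(1^{|C|})$. Rows are handled by transposing.

It remains to find a multiplicity in each $s_{D_i}$. The six functions are
\[
  s_1^3,\quad s_{432/21},\quad s_{4432/21},\quad s_{21}^2,\quad
  s_{5533/321},\quad s_{22}s_{321}.
\]
Take the coefficients of $s_{21}$, $s_{321}$, $s_{4321}$, $s_{321}$,
$s_{4321}$, and $s_{4321}$, respectively, and use the identities
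$\langle s_{\lambda/\mu},s_\nu\rangle=\langle s_\lambda,s_\mu s_\nu\rangle
=\langle s_{\lambda/\nu},s_\mu\rangle$. The first four coefficients equal
$\langle s_1^3,s_{21}\rangle=2$. The fifth equals the fourth, since
$s_{5533/4321}=s_{21}^2$. The sixth is $\langle s_1^4,s_{22}\rangle=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
\emph{Condition {\rm(T1)}.} Suppose that the essential box $(i,j)$ has an
inversion $(x,y)$ in its northwest quadrant and a box $(i',j')$ strictly to
its southeast. Let $a$ be the dot in column $j+1$ and $b$ the dot in row
$i+1$. Restrict $D(\pi)$ to the rows of $x$ and $a$ followed by rows
$i,i'$, and to the columns of $y$ and $b$ followed by columns $j,j'$. The
result has the form
\[
  \begin{bmatrix}1&*&0&0\\ *&1&1&0\\0&1&1&*\\0&0&*&1\end{bmatrix}.
\]
If one of the two middle rows is $0110$, delete the other; this happens in
particular when they are the same row of $D(\pi)$. Do the same with the two
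middle columns. What remains is $D_1$, $D_2$, the transpose of $D_2$,
or~$D_3$, contrary to Proposition~\ref{p:six}.

\emph{Condition {\rm(T2)}.} Among the permutations that have distinct blank
sets and violate (T2), choose $\pi$ with $\mu(\pi)$ minimal. Let the
violation occur at~$s$. Set $h=3$ if $\NW(s)$ is a block, and $h=2$
otherwise. Then $\SE(s)$ has defect at least~$h$. Any permutation with the
same northwest quadrant at~$s$, and southeast defect at least~$h$, also
violates (T2).

By Proposition~\ref{p:KW}(b), distinctness of blank sets passes to
$\pi_\varnothing$ and to each $\pi_a$, at any corner. So by
Lemma~\ref{l:inside} and minimality, no corner has a pivot in $\SE(s)$.
Hence no dot of $\SE(s)$ is northwest of a box. It follows that the boxes
strictly southeast of $s$ form a Ferrers shape, on the rows and columns of
the dots in $\SE(s)$. Since the defect is at least~$h$, this shape contains
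the staircase $(h,\dots,2,1)$. If it were larger, it would have a corner
outside of the staircase, and the resulting $\pi_\varnothing$ would
contradict minimality. So the shape equals the staircase.

On the rows and columns of the dots in $\NW(s)\cup\SE(s)$, the matrix
$D(\pi)$ is block diagonal. Let $(x,y)$ and $(x',y')$ be inversions of
$\NW(s)$ with $x\ne x'$ and $y\ne y'$. If $(x,y')$ or $(x',y)$ were not an
inversion, then $D(\pi)$ would contain $D_1$ or~$D_4$. Therefore the
inversions of $\NW(s)$ form a product $\XX\times\YY$, with at least two
dots in each factor. If $h=3$, then $D(\pi)$ contains~$D_6$. Thus $h=2$,
and $\NW(s)$ is not a block.

Transposing if necessary, we may assume that there are $x,x'\in\XX$ and a
column $j$, east of $x$ and west of~$x'$, whose dot is not in~$\XX$. That
dot is south of~$x'$, since otherwise it would form an inversion with the
elements of~$\YY$. Take the rows of $x$ and $x'$ and the two rows of the
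staircase. Take the columns of two dots in~$\YY$, column~$j$, and the two
columns of the staircase. The submatrix is
\[
  \begin{bmatrix}1&1&0&0&0\\1&1&1&0&0\\
  0&0&\alpha&1&1\\0&0&\beta&1&0\end{bmatrix},
\]
where $(\alpha,\beta)$ is $(0,0)$, $(1,0)$, or $(1,1)$, depending on the
row of the dot in column~$j$. These three matrices contain $D_4$, $D_2$,
and $D_5$, respectively. Each case contradicts Proposition~\ref{p:six}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Initial complexes and marked bumpless pipe dreams}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A pure complex of dimension $d$ is \dfn{constructible} if it is a simplex,
or if it is the union of two constructible complexes of dimension $d$ whose
intersection is constructible of dimension $d-1$. Links in constructible
complexes are constructible, and their reduced homology is concentrated in
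top degree \cite[Section~11]{Bjorner}. In particular, constructible
complexes are Cohen--Macaulay. (For $\Gamma_\pi$, this last property could
also be deduced from Theorem~\ref{t:squarefree} and \cite{CV}.)

Let $\mathcal K_\pi$ be the numerator of the $\mathbb Z^{n^2}$-graded
Hilbert series of the Stanley--Reisner ring of~$\Gamma_\pi$. Explicitly,
\begin{equation}\label{eq:K}
  \mathcal K_\pi=\sum_{G\in\Gamma_\pi}\ \prod_{s\in G}z_s
  \prod_{s\notin G}(1-z_s).
\end{equation}

\begin{Theorem}\label{t:complex}
If $\pi$ is tame, then $\Gamma_\pi$ is constructible, and
\begin{equation}\label{eq:formula}
  \mathcal K_\pi=\sum_{\BB\in\Pipes(\pi)}(-1)^{|D(\BB)|-\ell(\pi)}
  \prod_{s\in D(\BB)}(1-z_s)\prod_{s\in U(\BB)}z_s .
\end{equation}
The rank of the top reduced homology of the link of a face $F$ is the
number of marked bumpless pipe dreams for $\pi$ whose support is the
complement of~$F$.
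\end{Theorem}

\begin{proof}
The first two claims are clear for the identity, so let $c$ be the last
corner. By \eqref{eq:initsum}, the ideal $\init I_{\pi_A}$ is squarefree
for every nonempty set $A$ of pivots, and
$\Gamma_{\pi_A}=\bigcap_{a\in A}\Gamma_{\pi_a}$. By
Corollary~\ref{c:orders}(c) and Theorem~\ref{t:sharp}, each $\pi_A$ is
tame. So the inductive hypothesis applies to all $\pi_A$, including
$\pi_\varnothing$.

Set $d=\dim\Gamma_\pi$ and $\Sigma=\bigcup_a\Gamma_{\pi_a}$. The
intersection of any $h$ of the complexes $\Gamma_{\pi_a}$ is constructible
of dimension $d+1-h$. The union of any nonempty family with this property
is constructible of dimension~$d$. Indeed, intersecting one member with the
others gives a smaller family with the same property in dimension $d-1$, so
induction on the number of members applies. The vertex $c$ is a cone point
of both $\Sigma$ and $\Gamma_{\pi_\varnothing}$. By \eqref{eq:recursion},
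$\Gamma_\pi$ is the union of $\Sigma$ and the link of $c$ in
$\Gamma_{\pi_\varnothing}$, and these meet in the link of $c$ in~$\Sigma$.
(If there are no pivots, then $\Sigma$ is absent.) Hence $\Gamma_\pi$ is
constructible.

Applying inclusion-exclusion to \eqref{eq:recursion} gives
\[
  \mathcal K_\pi=(1-z_c)\,\mathcal K_{\pi_\varnothing}
  +z_c\sum_{A\ne\varnothing}(-1)^{|A|-1}\mathcal K_{\pi_A}.
\]
Weigandt \cite[Proposition~5.2 and Lemma~5.3]{Weigandt} gives a bijection
$\bigsqcup_A\Pipes(\pi_A)\to\Pipes(\pi)$. It adds $c$ to the blank tiles if
$A=\varnothing$, adds $c$ to the upward elbows otherwise, and makes no
other change to these two sets. Thus the right side of \eqref{eq:formula}
satisfies the same recursion, which proves \eqref{eq:formula}.

For the last claim, let $S$ be the complement of~$F$. Substitute
$z_s=1-(1-z_s)$ in \eqref{eq:K} and \eqref{eq:formula}, and compare the
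coefficients of $\prod_{s\in S}(1-z_s)$. In \eqref{eq:formula} the
coefficient is $(-1)^{|S|-\ell(\pi)}$ times the number of marked bumpless
pipe dreams with support~$S$. In \eqref{eq:K} it is
$\sum_{G\supseteq F}(-1)^{|G|-|F|}$, the negative of the reduced Euler
characteristic of the link of~$F$. This link has reduced homology only in
its top degree $|S|-\ell(\pi)-1$, and the claim follows.
\end{proof}

Setting $z_{ij}=x_i/y_j$ in $\mathcal K_\pi$ gives the double Grothendieck
polynomial of~$\pi$ \cite{KM}, and it turns \eqref{eq:formula} into the
formula of Lascoux and Weigandt \cite{Weigandt}. For tame permutations, the
terms of that formula are thus accounted for by the faces of the diagonal
initial complex, as the flagged set-valued tableaux were in \cite{KMY}.

\end{document}
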